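# Sparsity oracle inequalities for early-stopped gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study gradient descent on the unpenalized least squares criterion, with each regression coefficient written as a difference of two squares. When the algorithm is started near zero and stopped early, it satisfies the sparsity oracle inequalities of the Lasso under the same compatibility condition. Earlier guarantees of this type required nearly orthogonal designs and a sample size quadratic in the sparsity $s$. We obtain the minimax rate from order $s\log(eM/s)$ observations of $M$ correlated variables. For strong signals we also obtain the parametric rate. The main tool is a Lasso-type basic inequality for mirror descent.

**AMS 2000 subject classifications:** Primary 62J07; secondary 62G08, 62C20, 90C25.

**Keywords and phrases:** sparsity, oracle inequalities, early stopping, implicit regularization, diagonal linear networks, mirror descent, compatibility condition.

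## 1. Introduction

### 1.1. Background

Gradient descent on an overparametrized model can act as a regularized estimator even though its criterion has no penalty. Sparse regression is a basic setting in which to study this. Let $Y_i=f(X_i)+W_i$, $i=1,\dots,n$, and let $f_1,\dots,f_M$ be a dictionary of functions, $M\ge2$. Write $\mathsf f_b=\sum_jb_jf_j$, and let $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ be the empirical $L_2$ norm and scalar product.

Parametrize $b=p^2-q^2$, all operations being coordinatewise. This model is known as a two-layer diagonal linear network. Gradient descent on $\frac14\|Y-\mathsf f_{p^2-q^2}\|_n^2$, with step $\eta$ and starting point $p_0=q_0=(\alpha,\dots,\alpha)$, reads

$$p_{t+1,j}=p_{t,j}(1+\eta g_{t,j}),\qquad q_{t+1,j}=q_{t,j}(1-\eta g_{t,j}),\tag{1.1}$$

where $b_t=p_t^2-q_t^2$ and $g_{t,j}=\langle Y-\mathsf f_{b_t},f_j\rangle_n$.

Vaškevičius, Kanade and Rebeschini [15] showed that, with small $\alpha$ and early stopping, $b_t$ estimates an $s$-sparse vector with squared error of order $s(\log M)/n$. For strong signals they obtained a dimension-free rate. Related results are in [20] and [11]. These analyses follow the coordinates separately, and need a restricted isometry constant of order at most $s^{-1/2}$ or a mutual coherence of order $1/s$. Even for independent Gaussian variables this requires $n\gtrsim s^2$, and it excludes constant correlations when $s$ grows. The Lasso needs only a restricted eigenvalue or compatibility condition [5, 14]. Whether such a condition suffices for (1.1) was left open in [15].

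Several other results bear on this question. As $t\to\infty$, the gradient flow tends to an interpolant of nearly minimal $\ell_1$ norm [18, 9], which fits the noise. Early-stopped mirror descent attains the slow rates associated with $\ell_1$ balls [16, 17]. Berthier [4] relates the time-averaged flow to the Lasso path, exactly so under a monotonicity condition. For Bregman iterations, fast statistical rates are known under the irrepresentable condition [13]. Deterministic bounds in terms of the norm of the noise hold under source conditions [7]. We know of no fast rate for (1.1) under a compatibility condition.

In this paper we answer the question positively. The result concerns the last iterate of the discrete algorithm, and the model may be misspecified.

### 1.2. Early stopping and sparsity: specific targets

We use the argument of Bunea, Tsybakov and Wegkamp [6]. They compare the penalized criterion at the estimator and at an oracle. When the penalty dominates the noise, this confines the error to a set of approximately sparse vectors. The geometry of the dictionary is then needed on that set only.

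The obstacle is that $b_t$ minimizes no penalized criterion. Let $L$ be half the mean squared residual. For mirror descent with potential $\phi\ge0$ and step $\gamma$, the classical bound is $L(w_t)\le L(\beta)+\phi(\beta)/(\gamma t)$. It has no penalty on its left side, so it does not confine the error. We prove that, for every $\beta$,

$$L(w_t)+\frac12\|\mathsf f_{\bar w_t}-\mathsf f_\beta\|_n^2+\frac{\phi(\bar w_t)}{\gamma t}\le L(\beta)+\frac{\phi(\beta)}{\gamma t},\qquad \bar w_t=\frac1t\sum_{k<t}w_k.\tag{1.2}$$

This has the form of the basic inequality for penalized least squares, except that the loss is evaluated at the last iterate and the penalty at the average. It allows the argument of [6] to go through.

That (1.1) is mirror descent with a slowly changing entropic potential was observed in [10]. Our control of the accumulated residuals is akin to the control of the dual variable in [7].

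### 1.3. General assumptions

We write $|\cdot|_p$ for the $\ell_p$ norm, $J(\beta)$ for the support of $\beta$ and $M(\beta)$ for its size. The vector $v_S$ is the restriction of $v$ to $S$. Put $\xi_j=\langle W,f_j\rangle_n$.

ASSUMPTION (A1). *Given $X_1,\dots,X_n$, the $W_i$ are independent and $\mathbb E\exp(xW_i)\le\exp(\sigma^2x^2/2)$ for all real $x$.*

ASSUMPTION (A2). *$\|f_j\|_n\le1$ for all $j$.*

The algorithm is tuned by a noise level $r$, as is the Lasso, and by a rough bound $R$ on the size of the problem.

ASSUMPTION (A3). *We have $0<r\le R$, $\ 0<\eta\le10^{-4}/R$ and $H:=\log(R/\alpha^2)\ge4\log(2MR/r)$.*

Define

$$T=\Big\lfloor\frac{H}{168\,\eta r}\Big\rfloor,\qquad r_t=\frac{H}{28\,\eta t}.\tag{1.3}$$

Then $6r\le r_T\le12r$. The number $r_t$ will play the part of the Lasso tuning parameter.

The compatibility constant $\kappa(S)$ is the largest $\kappa$ such that $\kappa|v_S|_1\le\sqrt{|S|}\,\|\mathsf f_v\|_n$ whenever $|v_{S^c}|_1\le3|v_S|_1$. For empty $S$ we set $\sqrt{|S|}/\kappa(S)=0$. For every $v$,

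$$|v_S|_1\le\tfrac13|v_{S^c}|_1+\sqrt{|S|}\,\|\mathsf f_v\|_n/\kappa(S).\tag{1.4}$$

Noise and approximation error enter through the condition

$$\langle Y-\mathsf f_\beta,\mathsf f_v\rangle_n\le r|v|_1+\Delta\|\mathsf f_v\|_n\quad\text{for all }v.\tag{1.5}$$

On the event $\{|\xi|_\infty\le r\}$, it holds for every $\beta$ with $\Delta=\|\mathsf f_\beta-f\|_n$.

*Remark 1.* Assume (A1) and (A2), and take $r=A\sigma\sqrt{\log(eM)/n}$ with $A\ge2$. By Chernoff's bound, $|\xi|_\infty\le r$ and $\|W\|_n\le2\sigma$ with probability at least $1-\pi$, where $\pi=(eM)^{1-A^2/2}+e^{-n/2}$.

## 2. Sparsity oracle inequalities

The first two theorems are deterministic. We have not tried to optimize numerical constants.

### 2.1. Mirror descent with drift

Let $w\mapsto\mathsf f_w$ be linear on a Euclidean space, and put $L(w)=\frac12\|Y-\mathsf f_w\|_n^2$. Let $\phi$ be convex. Consider a sequence with

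$$z_t\in\partial\phi(w_t),\qquad z_0=0,\qquad z_{t+1}=z_t+\gamma g_t-d_t,\qquad g_t=-\nabla L(w_t).\tag{2.1}$$

Ordinary mirror descent has drift $d_t=0$. We require the usual descent property (cf. [1]):

$$B_t:=\phi(w_t)-\phi(w_{t+1})-\langle z_{t+1},w_t-w_{t+1}\rangle\le\gamma\{L(w_t)-L(w_{t+1})\}.\tag{2.2}$$

Since $B_t\ge0$, this makes $L(w_t)$ non-increasing.

**Theorem 2.1.** *Assume (2.1) and (2.2) for $t<T$, where $T$ is any positive integer. Let $\Omega$ be a norm with dual $\Omega^*$, and let $\phi(\beta)<\infty$. Suppose that $h>0$ and $\Gamma,\zeta,r,\Delta\ge0$ satisfy, for all $w$ and $v$,*

$$\phi(w)-\phi(\beta)\ge h\{\Omega(w-\beta)-\Gamma\|\mathsf f_{w-\beta}\|_n-\zeta\},\tag{2.3}$$

$$\langle Y-\mathsf f_\beta,\mathsf f_v\rangle_n\le r\,\Omega(v)+\Delta\|\mathsf f_v\|_n.\tag{2.4}$$

*Suppose also that $\gamma Tr\le h/6$ and $\sum_{t<T}\Omega^*(d_t)\le h/16$. Then, for $1\le t\le T$, with $r_t=h/(\gamma t)$, both $w=w_t$ and $w=\bar w_t$ satisfy*

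$$\|\mathsf f_w-\mathsf f_\beta\|_n^2+2r_t\,\Omega(w-\beta)\le48\,r_t^2\Gamma^2+144\,\Delta^2+24\,r_t\zeta.$$

### 2.2. Gradient descent and compatibility

**Theorem 2.2.** *Assume (A2), (A3) and $\|Y\|_n\le R$. Let $\beta$ satisfy (1.5), with $|\beta|_1\le R$ and $\Delta^2\le rR$. Then, for all $S\subset\{1,\dots,M\}$ and all $1\le t\le T$, the iterates (1.1) satisfy*

$$\|\mathsf f_{b_t}-\mathsf f_\beta\|_n^2+r_t|b_t-\beta|_1\le C\Big\{\Delta^2+r_t^2\Big(1+\frac{|S|}{\kappa^2(S)}\Big)+r_t|\beta_{S^c}|_1\Big\},$$

*where $C$ is an absolute constant.*

In particular, on the event $\{|\xi|_\infty\le r,\ \|Y\|_n\le R\}$,

$$\|\mathsf f_{b_T}-f\|_n^2\le C'\inf_\beta\Big\{\|\mathsf f_\beta-f\|_n^2+r^2\Big(1+\frac{M(\beta)}{\kappa^2(J(\beta))}\Big)\Big\}.$$

The infimum is over all $\beta$ with $|\beta|_1\le R$ and $\|\mathsf f_\beta-f\|_n^2\le rR$. No condition is placed on the smallest non-zero coefficient or on the largest eigenvalue of the Gram matrix. The bound does not involve $R$, which affects only the running time. With $\eta$ and $\alpha$ as large as (A3) permits, $T$ is of order $(R/r)\log(MR/r)$.

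*Remark 2.* A step of order $1/|\beta|_1$ is the natural limit for correlated designs. Suppose that $Y=\mathsf f_\beta$, $\beta\ge0$, and $\langle f_i,f_j\rangle_n\ge1/2$ on $J(\beta)$. The Hessian of the criterion at $(p,q)=(\sqrt\beta,0)$ then has an eigenvalue at least $|\beta|_1$. That point is therefore unstable when $\eta>2/|\beta|_1$.

### 2.3. Strong signals

The bias of the Lasso on large coefficients is proportional to its tuning parameter [2]. Gradient descent removes this bias under a sparse Riesz condition [19] with an arbitrary constant $K$.

**Theorem 2.3.** *There is an absolute constant $C_0$ with the following property. Let the design be deterministic and assume (A1)–(A3), with $r$ as in Remark 1. Let $f=\mathsf f_\beta$, $S=J(\beta)$, $s=|S|\ge1$, $\beta_{\min}=\min_{j\in S}|\beta_j|$ and $R\ge|\beta|_1+2\sigma$. Suppose that, for some $K\ge1$, we have $\kappa(S)\ge1/K$ and*

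$$|v|_2/K\le\|\mathsf f_v\|_n\le K|v|_2\quad\text{whenever }M(v)\le C_0K^4s.\tag{2.5}$$

*Then, for each $2\le t\le T$ and $x>0$, with probability at least $1-\pi-e^{-x}$,*

$$|b_t-\beta|_2^2\le C_K\Big\{\frac{\sigma^2(s+x)}n+s\,r_t^2\Big(\frac{r^3}{r_t^3}+\frac{r_t}{\beta_{\min}}+\frac1H+\eta R\Big)\Big\},$$

*where $C_K$ depends only on $K$.*

Put $l=\log(eM)$. If $\beta_{\min}\ge rl^4$, $H\ge l^3$ and $\eta R\le10^{-4}l^{-3}$, then $t=\lceil T/l\rceil$ gives the parametric rate $\sigma^2(s+x)/n$. Under near orthogonality, [15] needs only $\beta_{\min}\gtrsim r$ for a dimension-free rate. We do not know whether our extra logarithms are necessary.

## 3. Examples

### 3.1. High-dimensional linear regression

Let $X_i\in\mathbb R^M$ be i.i.d. and centered, with covariance $\Psi$. Let $f_j(x)=x_j$, and write $\|\cdot\|$ for the population $L_2$ norm. Assume that $\Psi_{jj}\le1/2$, that the eigenvalues of $\Psi$ are at least $\kappa_0^2>0$, and that $\|\mathsf f_v(X_1)\|_{\psi_2}\le K_0\|\mathsf f_v\|$ for all $v$.

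**Corollary 1.** *Let $f=\mathsf f_\beta$ with $M(\beta)\le s$, where $1\le s\le M$. Assume (A1) and (A3), with $r=2A\sigma\sqrt{\log(eM/s)/n}$, $A\ge2$ and $R\ge|\beta|_1+2\sigma+sr/\kappa_0^2$. If $n\ge Cs\log(eM/s)$, then with probability at least $1-(s/eM)^{A^2/2-1}-4e^{-cn}$,*

$$\|\mathsf f_{b_T}-f\|^2+|b_T-\beta|_2^2+r|b_T-\beta|_1\le Csr^2.$$

*The constants $c$ and $C$ depend only on $\kappa_0$ and $K_0$.*

This is the minimax rate for well-conditioned designs, as attained by the Lasso in [3].

*Proof.* By Bernstein's inequality, (A2) holds with probability at least $1-e^{-cn}$. We use two further facts.

First, if $Z$ is sub-Gaussian with variance proxy $\nu^2$, integrating its tail gives

$$\mathbb E(|Z|-\theta)_+^2\le4\nu^2e^{-\theta^2/(2\nu^2)}.\tag{3.1}$$

Second, let $\mathbf Z$ have $n$ independent isotropic rows with $\psi_2$ norm at most $K_0$. Let $\mathcal T$ be a symmetric subset of the unit sphere with Gaussian width $\mathsf w$. By [12], with probability at least $1-2e^{-y^2}$,

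$$\sup_{x\in\mathcal T}\big||\mathbf Zx|_2-\sqrt n\big|\le CK_0^2(\mathsf w+y).$$

Take $\mathcal T=\{\Psi^{1/2}v:\|\mathsf f_v\|=1,\ |v|_1\le8\sqrt s/\kappa_0\}$. Apply (3.1) to the coordinates of a $N(0,\Psi)$ vector, with $\theta^2=2\log(eM/s)$. This gives $\mathsf w\le C\kappa_0^{-1}\sqrt{s\log(eM/s)}$. Hence, with probability at least $1-2e^{-cn}$, all $v$ satisfy

$$\kappa_0|v|_2\le\|\mathsf f_v\|\le2\|\mathsf f_v\|_n+\kappa_0|v|_1/(8\sqrt s).\tag{3.2}$$

It follows that $\kappa(S)\ge\kappa_0/4$ whenever $|S|=s$.

By (3.1) and Markov's inequality, $\sum_j(|\xi_j|-r/2)_+^2\le sr^2/4$ outside an event of probability $(s/eM)^{A^2/2-1}$. Then $\langle\xi,v\rangle\le\frac r2(|v|_1+\sqrt s|v|_2)$, and (3.2) gives (1.5) with $\Delta=\sqrt s\,r/\kappa_0$. Also $\|Y\|_n\le R$ when $\|W\|_n\le2\sigma$. Apply Theorem 2.2 with $S\supset J(\beta)$ of size $s$, and then (3.2). □

### 3.2. Nonparametric regression and mutual coherence

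Let the $X_i$ be i.i.d., with $\|f_j\|_\infty\le1$, $\|f_j\|\ge c_0>0$ and $\|f\|_\infty\le L_*$. As in [6], we restrict only the correlations that involve the oracle set.

**Corollary 2.** *Assume (A1) and (A3), with $r$ as in Remark 1. Let $s=M(\beta)\ge1$, $\|\mathsf f_\beta-f\|^2\le sr^2$ and $R\ge|\beta|_1+L_*+2\sigma+2sr$. Suppose that $|\mathbb E f_if_j|\le c_0^2/(28s)$ for $i\in J(\beta)$ and $j\ne i$. Then*

$$\|\mathsf f_{b_T}-f\|^2+r|b_T-\beta|_1\le Csr^2$$

*with probability at least $1-\pi-2M^2e^{-cn/s^2}-\exp\{-nsr^2/(3\|\mathsf f_\beta-f\|_\infty^2)\}$. The constants depend only on $c_0$.*

*Proof.* By the inequalities of Hoeffding and Chernoff, the following hold with the stated probability: the event of Remark 1, the bound $\|\mathsf f_\beta-f\|_n^2\le2sr^2$, and an entrywise bound $c_0^2/(64s)$ on the difference of the empirical and population Gram matrices. The last gives

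$$\big|\|\mathsf f_v\|_n^2-\|\mathsf f_v\|^2\big|\le c_0^2|v|_1^2/(64s).\tag{3.3}$$

Let $S=J(\beta)$ and $|v_{S^c}|_1\le3|v_S|_1$. Expanding $\|\mathsf f_v\|^2$ and dropping $\|\mathsf f_{v_{S^c}}\|^2$, we get $\|\mathsf f_v\|^2\ge(1-7/28)c_0^2|v_S|_1^2/s$. By (3.3), $\kappa^2(S)\ge c_0^2/2$. Apply Theorem 2.2, and then (3.3) with $v=b_T-\beta$. □

### 3.3. Bregman iterations and low-rank matrices

Let $w$ be a vector or a matrix, let $\mathsf f_w(X_i)=\langle X_i,w\rangle$, and let $\Omega$ be the $\ell_1$ norm or the nuclear norm. Take $\phi(w)=\Omega(w)+|w|_2^2/(2\mu)$ and $d_t=0$. Then (2.1) is the linearized Bregman iteration [13] or singular value thresholding [8].

Let $s$ be the sparsity or the rank of $\beta$. Write $v=v'+v''$, where $v''=v_{J(\beta)^c}$ for vectors. For matrices, $v''$ is the projection of $v$ on the matrices whose row and column spaces are orthogonal to those of $\beta$. Suppose that $\kappa\,\Omega(v')\le\sqrt s\|\mathsf f_v\|_n$ whenever $\Omega(v'')\le3\Omega(v')$.

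**Corollary 3.** *Assume (2.4), $\mu\ge\Omega^*(\beta)$, and $\gamma\mu\|\mathsf f_v\|_n^2\le|v|_2^2$ for all $v$. For $1\le t\le1/(24\gamma r)$ and $r_t=1/(4\gamma t)$,*

$$\|\mathsf f_{w_t}-\mathsf f_\beta\|_n^2+r_t\,\Omega(w_t-\beta)\le C(\Delta^2+sr_t^2/\kappa^2).$$

*Proof.* With $y=w_{t+1}-w_t$, strong convexity gives $B_t\le\gamma\langle g_t,y\rangle-|y|_2^2/(2\mu)$. This implies (2.2). Next, $\phi(\beta+v)-\phi(\beta)\ge\Omega(v'')-2\Omega(v')$. With the analogue of (1.4), we obtain (2.3) for $h=1/4$, $\Gamma=9\sqrt s/\kappa$ and $\zeta=0$. Apply Theorem 2.1. □

## 4. Proofs

### 4.1. Proof of Theorem 2.1

Put

$$\tau_t=\gamma t,\qquad u_t=w_t-\beta,\qquad U_t=\gamma\sum_{k<t}u_k,\qquad V_t=\tau_tu_t,$$

$$e_t=\sum_{k<t}d_k,\qquad \epsilon_t=\sum_{k<t}\Omega^*(d_k),\qquad \ell_t=L(w_t)-L(\beta).$$

Note that $U_t=\tau_t(\bar w_t-\beta)$. The Bregman divergence $D_t=\phi(\beta)-\phi(w_t)+\langle z_t,u_t\rangle$ is non-negative. Since $L$ is quadratic, (2.1) gives

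$$\langle Y-\mathsf f_\beta,\mathsf f_{u_t}\rangle_n=\tfrac12\|\mathsf f_{u_t}\|_n^2-\ell_t,\tag{4.1}$$

$$\langle z_t,u_t\rangle=\tau_t\langle Y-\mathsf f_\beta,\mathsf f_{u_t}\rangle_n-\langle\mathsf f_{U_t},\mathsf f_{u_t}\rangle_n-\langle e_t,u_t\rangle,\tag{4.2}$$

$$D_{t+1}-D_t=B_t+\langle z_{t+1}-z_t,u_t\rangle=B_t-\gamma\ell_t-\tfrac\gamma2\|\mathsf f_{u_t}\|_n^2-\langle d_t,u_t\rangle.\tag{4.3}$$

The first lemma contains (1.2).

**Lemma 1.** *For $1\le t\le T$,*

$$\tau_t^2\ell_t+\tfrac12\|\mathsf f_{U_t}\|_n^2+\tau_t\{\phi(\bar w_t)-\phi(\beta)\}\le-\sum_{k<t}\langle d_k,U_t-U_k+V_k\rangle.$$

*Proof.* Let $\mathcal E_k=\tau_kD_k+\tau_k^2\ell_k+\frac12\|\mathsf f_{U_k}\|_n^2$. The increments of its three terms from $k$ to $k+1$ are

$$\gamma D_k+\tau_{k+1}(D_{k+1}-D_k),$$

$$\gamma(\tau_k+\tau_{k+1})\ell_k-\tau_{k+1}^2(\ell_k-\ell_{k+1}),$$

$$\gamma\langle\mathsf f_{U_k},\mathsf f_{u_k}\rangle_n+\tfrac{\gamma^2}2\|\mathsf f_{u_k}\|_n^2.$$

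Substitute (4.1) and (4.2) into $D_k$, and use (4.3). The scalar products $\langle\mathsf f_{U_k},\mathsf f_{u_k}\rangle_n$ cancel, and so do the multiples of $\gamma(\tau_k+\tau_{k+1})\ell_k$. The coefficient of $\|\mathsf f_{u_k}\|_n^2$ is $\frac\gamma2(\tau_k-\tau_{k+1}+\gamma)=0$. Therefore

$$\begin{aligned}\mathcal E_{k+1}-\mathcal E_k={}&\gamma\{\phi(\beta)-\phi(w_k)\}-\gamma\langle e_k,u_k\rangle-\tau_{k+1}\langle d_k,u_k\rangle\\&+\tau_{k+1}\{B_k-\tau_{k+1}(\ell_k-\ell_{k+1})\}.\end{aligned}$$

The last term is non-positive by (2.2), since $\tau_{k+1}\ge\gamma$. Sum over $k<t$, and use $\mathcal E_0=0$, $D_t\ge0$ and Jensen's inequality. To identify the drift term, note that

$$\gamma\sum_{k<t}\langle e_k,u_k\rangle=\sum_{k<t}\langle d_k,U_t-U_{k+1}\rangle\quad\text{and}\quad\tau_{k+1}u_k-U_{k+1}=V_k-U_k.\qquad\square$$

*Proof of Theorem 2.1.* The assumptions are inherited by smaller horizons, so it is enough to prove the bound at time $T$. Put $N_t=\Omega(U_t)+\Omega(V_t)$ and $N=\max_{t\le T}N_t$.

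Fix $1\le t\le T$. Multiply the inequality $\phi(w_t)-\phi(\beta)\le\langle z_t,u_t\rangle$ by $\tau_t/2$ and add it to Lemma 1. By (4.1) and (4.2),

$$\begin{aligned}&\tfrac12\big\{\|\mathsf f_{U_t}\|_n^2+\|\mathsf f_{V_t}\|_n^2+\langle\mathsf f_{U_t},\mathsf f_{V_t}\rangle_n\big\}+\tau_t\{\phi(\bar w_t)-\phi(\beta)\}+\tfrac{\tau_t}2\{\phi(w_t)-\phi(\beta)\}\\&\qquad\le\tfrac32\tau_t\langle Y-\mathsf f_\beta,\mathsf f_{V_t}\rangle_n+2\epsilon_TN.\end{aligned}$$

The first term is at least $\frac14(\|\mathsf f_{U_t}\|_n^2+\|\mathsf f_{V_t}\|_n^2)$. Apply (2.3) at $\bar w_t$ and at $w_t$, and apply (2.4) to $V_t$. Since $\frac32\tau_tr\le h/4$ and $2\epsilon_T\le h/8$,

$$\begin{aligned}\tfrac14\big(\|\mathsf f_{U_t}\|_n^2+\|\mathsf f_{V_t}\|_n^2\big)+\tfrac h4N_t\le{}&h\Gamma\|\mathsf f_{U_t}\|_n+\big(\tfrac12h\Gamma+\tfrac32\tau_t\Delta\big)\|\mathsf f_{V_t}\|_n\\&+\tfrac32h\tau_t\zeta+\tfrac h8N.\end{aligned}$$

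Put $Q=3h^2\Gamma^2+9\tau_T^2\Delta^2+\frac32h\tau_T\zeta$. The inequality $xy\le x^2/8+2y^2$ yields

$$\tfrac18\big(\|\mathsf f_{U_t}\|_n^2+\|\mathsf f_{V_t}\|_n^2\big)+\tfrac h4N_t\le Q+\tfrac h8N.$$

Choosing $t$ with $N_t=N$ shows that $hN/8\le Q$. The left side at $t=T$ is thus at most $2Q$. Multiply by $8/\tau_T^2$ to conclude. □

### 4.2. Proof of Theorem 2.2

We work in $\mathbb R^{2M}$, with the dictionary $(f_1,\dots,f_M,-f_1,\dots,-f_M)$ and $\Omega=|\cdot|_1$. Put $w_t=(p_t^2,q_t^2)$ and $\beta^\dagger=(\beta_+,\beta_-)$. We use the notation of Section 4.1 with $\beta^\dagger$ in place of $\beta$. Then $|b_t-\beta|_1\le|u_t|_1$, condition (1.5) implies (2.4), and (1.1) becomes $w_{t+1}=w_t(1+\eta g_t)^2$.

Set $a=\alpha^2$, $\gamma=2\eta$ and $h=H/14$. The two definitions of $r_t$ then agree, and $\tau_Tr\le h/6$. By (A3), $H\ge4\log4$, $h\ge0.39$ and

$$\omega:=2M\sqrt{aR}\le re^{-H/4}\le\min(r/4,\ hr,\ 2r/H).\tag{4.4}$$

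The potential is

$$\phi(w)=\sum_i\psi(w_i),\qquad\psi(x)=x\log(x/a)-x+a\quad(x\ge0),$$

with $\psi=\infty$ on the negative half-line. Thus $z_t=\log(w_t/a)$, $z_0=0$ and $\phi(w_0)=0$.

**Lemma 2.** *For every $S$, (2.3) holds at $\beta^\dagger$ with $\Gamma=15\sqrt{|S|}/\kappa(S)$ and $\zeta=20|\beta_{S^c}|_1+r$.*

*Proof.* Fix $w\ge0$. For each $j$, let $w_j'$ be the coordinate of $w$ at the position where $\beta^\dagger$ carries $|\beta_j|$, with either choice if $\beta_j=0$. Let $w_j''$ be the opposite coordinate. Let $v\in\mathbb R^M$ be the difference of the two halves of $w$, minus $\beta$. Then $|v_j|=\big|w_j'-w_j''-|\beta_j|\big|$.

We use three elementary bounds, valid for $x\ge0$ and $0\le y\le R$:

$$\psi(x)-a\ge\tfrac H2x-\sqrt{aR},\qquad\psi(y)-a\le Hy,\qquad\psi(x)-\psi(y)\ge-H(y-x)_+-a.$$

The first follows by minimizing over $x$, and the second from $\log(y/a)\le H$. The third follows from convexity if $y\ge a$, and from $0\le\psi(x)$, $\psi(y)\le a$ otherwise.

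Put

$$\nu=|\beta_{S^c}|_1,\qquad m=\sum_{j\in S}w_j''+\sum_{j\notin S}(w_j'+w_j'').$$

Since $(|\beta_j|-w_j')_+\le|v_j|$, the three bounds give

$$\phi(w)-\phi(\beta^\dagger)\ge H(m/2-|v_S|_1-\nu)-\omega.$$

Moreover, $|v_{S^c}|_1\le m+\nu$ and $|w-\beta^\dagger|_1\le|v_S|_1+2m+\nu$. With $G=\sqrt{|S|}\,\|\mathsf f_v\|_n/\kappa(S)$, (1.4) gives $|v_S|_1\le(m+\nu)/3+G$. Hence

$$\phi(w)-\phi(\beta^\dagger)\ge H\big(\tfrac16m-\tfrac43\nu-G\big)-\omega,\qquad|w-\beta^\dagger|_1\le\tfrac73m+\tfrac43\nu+G.$$

Eliminate $m$ and use $\omega\le hr$. □

**Lemma 3.** *Suppose that $w_t>0$, $\eta|g_t|_\infty\le1/10$ and $\eta|w_t|_1\le1/10$. Then $w_{t+1}>0$, and step $t$ satisfies (2.1) and (2.2), with $0\le d_t\le\gamma^2g_t^2/3$ coordinatewise.*

*Proof.* Put $x=\eta g_t$ and $\Theta=\sum_iw_{t,i}x_i^2$. We have $d_t=2\{x-\log(1+x)\}$, which lies between $0$ and $4x^2/3$. Therefore

$$B_t=\sum_iw_{t,i}(x_i^2+d_{t,i})\le\tfrac73\Theta.$$

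Let $y=w_{t+1}-w_t=w_t(2x+x^2)$. By (A2) and the Cauchy–Schwarz inequality, $\|\mathsf f_y\|_n^2\le|y|_1^2\le4.41|w_t|_1\Theta$. Hence

$$\gamma\{L(w_t)-L(w_{t+1})\}=\gamma\langle g_t,y\rangle-\eta\|\mathsf f_y\|_n^2\ge(3.8-4.41\eta|w_t|_1)\Theta\ge3\Theta.\qquad\square$$

**Lemma 4.** *For every $t\le T$, the conclusions of Lemma 3 hold at all steps $k<t$, and*

$$\max_{k\le t}|u_k|_1\le264R,\qquad\gamma\sum_{k<t}\|\mathsf f_{u_k}\|_n^2\le188hR,\qquad\epsilon_t\le400\,\eta Rh\le h/16.$$

*Proof.* We argue by induction. At $t=0$ we have $|u_0|_1\le\omega+R\le2R$.

Suppose that the claim holds at some $t<T$. The loss has not increased and $\mathsf f_{w_0}=0$, so $|g_t|_\infty\le\|Y\|_n\le R$. Also $|w_t|_1\le265R$. Lemma 3 therefore applies at step $t$, and $\epsilon_{t+1}\le h/16+\frac43(\eta R)^2\le h/8$.

By (4.1) and (2.4),

$$-\ell_k-\tfrac12\|\mathsf f_{u_k}\|_n^2\le r|u_k|_1+\tfrac12\Delta^2-\tfrac12\|\mathsf f_{u_k}\|_n^2.$$

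Summing (4.3) over $k\le t$, we obtain

$$\frac\gamma2\sum_{k\le t}\|\mathsf f_{u_k}\|_n^2\le D_0+\sum_{k\le t}B_k+264R(\tau_Tr+\epsilon_{t+1})+\frac{\tau_T\Delta^2}2.$$

Here $D_0=\phi(\beta^\dagger)\le HR+2Ma\le15hR$ and $\sum_kB_k\le\gamma L(w_0)\le hR$. The last two terms are at most $77hR$ and $hR/12$. This proves the second bound at $t+1$.

Next, (1.5) and (A2) give $|g_k|_\infty\le r+\Delta+\|\mathsf f_{u_k}\|_n$. By Lemma 3,

$$\epsilon_{t+1}\le\gamma^2\sum_{k\le t}\big(r^2+\Delta^2+\|\mathsf f_{u_k}\|_n^2\big)\le189\,\gamma hR\le400\,\eta Rh.$$

Theorem 2.1 now applies with horizon $t+1$. Take $S$ empty in Lemma 2, so that $\Gamma=0$ and $\zeta\le21R$. Since $\Delta^2\le r_{t+1}R/6$, we get $|u_{t+1}|_1\le12R+252R$. □

*Proof of Theorem 2.2.* By Lemmas 2 and 4, Theorem 2.1 applies with horizon $T$, for every $S$. Insert the values of $\Gamma$ and $\zeta$ from Lemma 2 and use $r\le r_t$. □

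### 4.3. Proof of Theorem 2.3

We write $\lesssim$ for an inequality up to a factor depending only on $K$. We work on the event of Remark 1, where Section 4.2 applies with $\Delta=0$.

Run (1.1) a second time, with the same tuning and the noiseless response $\mathsf f_\beta$. Mark its quantities with a tilde. They are non-random, and Section 4.2 applies to them too. By Theorem 2.1, both runs satisfy, for $1\le k\le T$,

$$\|\mathsf f_{u_k}\|_n^2\lesssim sr_k^2,\qquad|u_k|_1\lesssim sr_k,\qquad\|\mathsf f_{U_k}\|_n^2\le CK^2sh^2,\qquad|U_k|_1\lesssim sh,\tag{4.5}$$

with $C$ absolute. We first show that the two runs stay close.

**Lemma 5.** *For $1\le t\le T$, the vector $P_t=U_t-\tilde U_t$ satisfies $\|\mathsf f_{P_t}\|_n^2\lesssim sh^2(r/r_t+\eta R)$.*

*Proof.* Put $y_k=w_k-\tilde w_k$ and $\xi^\dagger=(\xi,-\xi)$. Monotonicity of the logarithm gives

$$0\le\langle z_k-\tilde z_k,y_k\rangle=\langle\tau_k\xi^\dagger-e_k+\tilde e_k,y_k\rangle-\langle\mathsf f_{P_k},\mathsf f_{y_k}\rangle_n.$$

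Multiply by $\gamma$ and sum by parts:

$$\tfrac12\|\mathsf f_{P_t}\|_n^2\le\frac{\gamma^2}2\sum_{k<t}\|\mathsf f_{y_k}\|_n^2+\sum_{k<t}\langle\gamma\xi^\dagger-d_k+\tilde d_k,\,P_t-P_{k+1}\rangle.$$

By Lemma 4, the first term is $\lesssim\eta Rh\lesssim\eta Rh^2$. By (4.5), the second is $\lesssim(\tau_tr+\epsilon_t+\tilde\epsilon_t)sh$. Use $\tau_t=h/r_t$ and Lemma 4 again. □

**Lemma 6.** *For each $1\le t\le T$ there are a non-random set $J_t^0\supset S$ and a set $J_t^1$ such that*

$$|J_t^0|\lesssim s,\qquad|J_t^1|\lesssim s(r/r_t+\eta R).$$

*Their union has at most $C_0K^4s$ elements, and $b_t$ has $\ell_1$ norm at most $\omega$ outside it.*

*Proof.* Define

$$J_t^0=S\cup\{j:|\langle f_j,\mathsf f_{\tilde U_t}\rangle_n|>3h\},\qquad J_t^1=\{j:|\langle f_j,\mathsf f_{P_t}\rangle_n|>3h\}.$$

Let $F$ be any function. By (2.5) and duality, $\sum_{j\in J}\langle f_j,F\rangle_n^2\le K^2\|F\|_n^2$ whenever $|J|\le C_0K^4s$. So at most $K^2\|F\|_n^2/(9h^2)$ indices have $|\langle f_j,F\rangle_n|>3h$, provided that this number is at most $C_0K^4s/4$. By (4.5), the proviso holds for $F=\mathsf f_{\tilde U_t}$ and $F=\mathsf f_{P_t}$ if $C_0$ is large. With Lemma 5, this gives the bounds on the cardinalities.

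For $j$ outside both sets, $|\langle f_j,\mathsf f_{U_t}\rangle_n|\le6h$. Since $e_t\ge0$, the two coordinates of $z_t$ attached to $j$ are at most $\tau_tr+6h\le H/2$. Hence $|b_{t,j}|\le ae^{H/2}=\sqrt{aR}$. □

Put $v_t=b_t-\beta$. Lemma 6 and (2.5) give

$$|v_t|_2\le K\|\mathsf f_{v_t}\|_n+(K+1)\omega.\tag{4.6}$$

In particular $|v_t|_2^2\lesssim sr_t^2$. The last lemma removes the bias.

**Lemma 7.** *For $2\le t\le T$, we have $\ell_t\lesssim sr_t^2(r_t/\beta_{\min}+1/H+\eta R)$.*

*Proof.* Let $k=\lfloor t/2\rfloor$, so that $r_k\le3r_t$. Sum (4.3) from $k$ to $t-1$. By (2.2) and the monotonicity of the loss,

$$(\tau_t-\tau_k)\ell_t\le D_k+\epsilon_t\max_{k\le i<t}|u_i|_1\lesssim D_k+\eta Rh\,sr_t.\tag{4.7}$$

Now

$$D_k=\sum_i\big\{\beta_i^\dagger\log(\beta_i^\dagger/w_{k,i})-\beta_i^\dagger+w_{k,i}\big\}.$$

If $w_{k,i}\ge\beta_i^\dagger/2$, the summand is at most $|u_{k,i}|$.

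Otherwise, let $j\in S$ be the index attached to $i$, and let $i'$ be the opposite coordinate. Then $|v_{k,j}|\ge|\beta_j|/2$, so that $|\beta_j|\le4v_{k,j}^2/\beta_{\min}$. Also $z_{k,i}+z_{k,i'}=-e_{k,i}-e_{k,i'}\ge-h/8$, while $z_{k,i'}\le H+\log265$. The summand is therefore at most $|\beta_j|(H-z_{k,i})\le4H|\beta_j|$.

Combining the two cases,

$$D_k\le|u_k|_1+16H|v_k|_2^2/\beta_{\min}\lesssim sr_t+Hsr_t^2/\beta_{\min}.$$

Insert this in (4.7) and use $\tau_t-\tau_k\ge h/(2r_t)$. □

*Proof of Theorem 2.3.* By (4.1) and Lemma 6,

$$\tfrac12\|\mathsf f_{v_t}\|_n^2=\ell_t+\langle\xi,v_t\rangle\le\ell_t+\Big(|\xi_{J_t^0}|_2+r\sqrt{|J_t^1|}\Big)|v_t|_2+r\omega.$$

With (4.6) and (4.4), this gives

$$|v_t|_2^2\lesssim(\ell_t)_++|\xi_{J_t^0}|_2^2+r^2|J_t^1|+r^2/H.$$

The set $J_t^0$ is non-random. For a unit vector $v$ supported on it, $\langle\xi,v\rangle$ is sub-Gaussian with variance proxy $K^2\sigma^2/n$, by (A1) and (2.5). A union bound over a $1/2$-net of size $5^{|J_t^0|}$ shows that $|\xi_{J_t^0}|_2^2\lesssim\sigma^2(s+x)/n$ with probability at least $1-e^{-x}$. Lemmas 6 and 7 bound the remaining terms. □
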